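# Dimension-free Cheeger's inequalities for interacting particle systems and existence criteria for spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cheeger's and Buser's inequalities for reversible spin systems with positive rates and summable interactions, with constants that do not depend on the number of sites (Theorem 1.1). They hold in finite and infinite volume, at every temperature and for every reversible measure. Hence such a system has a spectral gap if and only if it satisfies an isoperimetric inequality. The main step is a substitute for the co-area formula (Theorem 1.2). For a translation invariant pure phase, the gap is also equivalent to an arbitrarily weak concentration property and to the exponential integrability of Lipschitz functions (Theorem 1.4).

## 1. Introduction

Cheeger's inequality [6] bounds the first eigenvalue of the Laplacian from below by an isoperimetric constant. Lawler and Sokal [15] carried it over to bounded jump processes, and Chen and Wang [7] to unbounded symmetric forms. These bounds give nothing for infinite particle systems, where the disappearance of the gap is a signal of phase transition. On $n$ sites they are $O(1/n)$, even for independent spins. The purpose of this paper is to prove a Cheeger's inequality in which the number of sites does not appear.

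Let $V$ be a non-empty finite or countable set, $Q=\{0,\dots,q-1\}$ with $q\ge2$, and $E=Q^V$. A *move* is a pair $i=(x,a)\in V\times Q$, and $x_i=x$ is its site. The configuration $\sigma^i$ is obtained from $\sigma$ by setting the spin at $x$ equal to $a$. Write
$$\nabla_if(\sigma)=f(\sigma^i)-f(\sigma),\qquad |\nabla f|_p=\Big(\sum_i|\nabla_if|^p\Big)^{1/p}.$$
The rates $c_i$ are continuous functions on $E$. We assume that for some $M\ge1$ and some symmetric $\kappa\ge0$ vanishing on the diagonal,
$$M^{-1}\le c_i\le M,\qquad |\nabla_jc_i|\le\kappa(x_i,x_j)\quad(x_i\ne x_j),\qquad \sup_x\sum_y\kappa(x,y)\le M.\tag{1.1}$$
This covers the Glauber dynamics of every potential $U$ with $\sup_x\sum_{X\ni x}|X|\,\|U_X\|_\infty<\infty$, including long-range and mean-field models. **Throughout, $c$ and $C$ denote positive constants depending only on $q$ and $M$.**

Let $\mathcal D$ be the set of continuous $f$ with $|||f|||:=\sum_i\|\nabla_if\|_\infty<\infty$. On $\mathcal D$ put
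$$\Omega f=\sum_ic_i\nabla_if,\qquad \Gamma(f)=\frac12\sum_ic_i(\nabla_if)^2 .$$
By [17; Theorem I.3.9], the closure of $\Omega$ generates a Markov semigroup $P_t$ which preserves $\mathcal D$, and $|||P_tf|||$ is locally bounded in $t$.

Fix any reversible probability measure $\pi$. This means that $J(d\sigma,d\sigma')=\pi(d\sigma)\sum_ic_i(\sigma)\delta_{\sigma^i}(d\sigma')$ is symmetric off the diagonal. The spectral gap of $P_t$ in $L^2(\pi)$ is
$$\lambda_1=\inf\{D(f,f):\ \pi(f)=0,\ \pi(f^2)=1\},\qquad D(f,f)=\pi(\Gamma(f)).\tag{1.2}$$
The infimum may be taken over $\mathcal D$, or over the *local* functions, those depending on finitely many spins.

In this notation, [7; Theorem 1.2] gives the following bound. A constant $r$ corresponds to the bound of [15].

**Theorem (Chen & Wang).** *Let $r>0$ be symmetric on $E\times E$ with $\sum_{i:\,\sigma^i\neq\sigma}c_i(\sigma)/r(\sigma,\sigma^i)\le1$. Then $\lambda_1\ge k_r^2/2$, where*
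$$k_r=\inf_{0<\pi(A)\le1/2}\frac1{\pi(A)}\int_{A\times A^c}r^{-1/2}\,dJ .$$

Whatever $r$ is chosen, $k_r\le C|V|^{-1/2}$ (Example 4.1). A boundary measure better suited to high dimensions is Talagrand's [20]:
$$\operatorname{Tal}(A)=\int_A\Big(\sum_{i:\,\sigma^i\notin A}c_i(\sigma)\Big)^{1/2}d\pi,\qquad \tau=\inf_{0<\pi(A)\le1/2}\frac{\operatorname{Tal}(A)}{\pi(A)}.$$
Houdré and Tetali [11] conjectured that $\lambda_1$ is at least a universal multiple of $\tau^2$ for all reversible chains. Morris and Peres [19] proved this up to a logarithm. Here their result reads $\lambda_1\ge c\tau^2/\log(C|V|/\tau^2)$, which is again void in infinite volume. Lau and Tjowasi [14] showed that the logarithm cannot be removed for general chains.

We measure the boundary by duality with Lipschitz functions. Let $\mathcal L=\{g\in\mathcal D:\Gamma(g)\le1\}$. For measurable $A$ define
$$\operatorname{Per}(A)=\sup_{g\in\mathcal L}\int_A(-\Omega g)\,d\pi=\sup_{g\in\mathcal L}\int_{A\times A^c}\big(g(\sigma)-g(\sigma')\big)\,dJ,\tag{1.3}$$
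$$h=\inf_{0<\pi(A)\le1/2}\frac{\operatorname{Per}(A)}{\pi(A)}.\tag{1.4}$$
The two expressions in (1.3) agree because $J$ is symmetric. Clearly $\operatorname{Per}(A)=\operatorname{Per}(A^c)$, and $\operatorname{Per}(A)\le\sqrt2\operatorname{Tal}(A)$ by the Cauchy–Schwarz inequality. Compared with $k_r$, the weight $r^{-1/2}$ may now depend on $A$, but it must be a gradient and it is counted with its sign.

For finite $V$, $\operatorname{Per}(A)$ is the dual form of the *Beckmann boundary* of $I_A$. This was introduced on the discrete cube by Ivanisvili, Xie and Zhang [12], and on weighted graphs by Han and Wang [10]. Those papers bound it from below, for the cube and for other chains of non-negative curvature. A Cheeger's inequality requires the opposite step, namely the construction of a set with small perimeter.

**Theorem 1.1.** *Under (1.1), for every $V$ and every reversible $\pi$,*
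$$c\,h^2\le\lambda_1\le C\,h.\tag{1.5}$$

These bounds have the form of the inequalities of Cheeger and Buser [5] on a manifold with Ricci curvature bounded below. The upper bound follows Ledoux's semigroup method [16], as do [10] and [13]. It also shows that $\tau\ge c\lambda_1$, so Talagrand's inequality holds whenever there is a gap. See [8] for inequalities of this type under curvature conditions.

The lower bound is the main point. The usual proof integrates over the level sets of a function, and this fails here. For $\operatorname{Tal}$, the integral produces the Lorentz norm $\int_0^\infty\#\{i:|\nabla_if|>t\}^{1/2}dt$, which can exceed $|\nabla f|_2$ by a factor of order $\sqrt{\log|V|}$. The next result takes the place of the co-area formula.

**Theorem 1.2.** *For every local $f$ with $\pi(f^2)=1$ there is a measurable $F\ge0$ such that*
$$\pi\big(|F-f^2|\big)+\int_0^\infty\operatorname{Per}(\{F>t\})\,dt\le C\sqrt{D(f,f)}.\tag{1.6}$$

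To build $F$, we average $f$ over a weakly interacting set $S$ of sites, and then use the number of zeros in $S$ as an extra, almost continuous, coordinate. The level sets of $F$ lie above graphs in this coordinate. A Lipschitz function varies slowly along it. Jumps of very different sizes across the boundary can therefore all be evaluated on one thin layer, where a single use of the Cauchy–Schwarz inequality is enough.

In [7; Theorem 1.3], a negative drift of a Lipschitz function serves as a sufficient condition for a gap. Theorem 1.1 says that an averaged drift condition is exact.

**Corollary 1.3.** *We have $\lambda_1>0$ if and only if there is $\gamma>0$ with the following property: for every $A$ with $\pi(A)\le1/2$, some $g\in\mathcal L$ satisfies $\int_A\Omega g\,d\pi\le-\gamma\pi(A)$. In that case $\lambda_1\ge c\gamma^2$.*

We turn to the necessary condition of [7; Theorem 1.5], that Lipschitz functions have an exponential moment. A non-trivial tail event has perimeter zero, so a gap is possible only if $\pi$ is a *pure phase*, that is, has trivial tail. Let $\mathcal L^\uparrow$ be the set of $\pi$-a.e. finite increasing limits of non-negative functions in $\mathcal L$.

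**Theorem 1.4.** *Let $V=\mathbb Z^d$, let the rates and $\pi$ be translation invariant, and let $\pi$ be a pure phase. Then*
$$\frac1{\lambda_1}=\sup_{g\in\mathcal L}\operatorname{Var}_\pi(g),\tag{1.7}$$
*and the following statements are equivalent.*

1. *$\lambda_1>0$.*
2. *$\inf\{\operatorname{Per}(A):1/4\le\pi(A)\le1/2\}>0$.*
3. *For some $R<\infty$, $\inf_{g\in\mathcal L}\sup_{a\in\mathbb R}\pi(|g-a|\le R)>0$.*
4. *For every $\varphi\in\mathcal L^\uparrow$ there is $\varepsilon>0$ with $\pi(e^{\varepsilon\varphi})<\infty$.*
5. *Every $\varphi\in\mathcal L^\uparrow$ is integrable.*

E. Milman [18] proved the equivalence of isoperimetry, spectral gap and weak concentration for diffusions under a convexity assumption. In Theorem 1.4, translation invariance replaces convexity. The use of the central limit theorem in its proof comes from the work of Gozlan, Roberto and Samson [9] on product measures.

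Our proofs use the product structure of $E$, and we do not claim (1.5) for arbitrary symmetric forms. We also do not know whether $\tau>0$ alone implies $\lambda_1>0$ under (1.1).

Theorems 1.1 and 1.2 are proved in Section 2, and Theorem 1.4 in Section 3. The last section contains examples.

## 2. Proofs of Theorems 1.1 and 1.2

For $i=(x,a)$ put $\rho_i(\sigma)=c_i(\sigma)/c_{(x,\sigma_x)}(\sigma^i)$. By (1.1),
$$M^{-2}\le\rho_i\le M^2,\qquad|\nabla_j\rho_i|\le C\kappa(x_i,x_j)\quad(x_i\ne x_j).\tag{2.1}$$
By reversibility, given the spins outside a finite set containing $x_i$, the conditional probability of $\sigma^i$ is $\rho_i(\sigma)$ times that of $\sigma$. In particular moves preserve null sets. We may therefore work on a set of full measure, invariant under all moves, on which these relations hold.

For a finite $S\subset V$ write $\sigma=(\sigma_S,\omega)$, where $\omega$ is the configuration outside $S$. Put
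$$n=|S|,\qquad N=\#\{y\in S:\sigma_y=0\}.$$
For $\alpha\in[0,1]$, let $\nu_\omega^\alpha$ be the probability measure on $Q^S$ proportional to $e^{\alpha N}\pi(\,\cdot\mid\omega)$.

**Lemma 2.1.** *Every non-empty finite $W\subset V$ contains a set $S$ with $n\ge c|W|$ such that, for all $\nu=\nu^\alpha_\omega$ and all functions $\varphi$ on $Q^S$,*
$$\operatorname{Var}_\nu(\varphi)\le2\,\nu\big(|\nabla\varphi|_2^2\big).\tag{2.2}$$
*In particular $\operatorname{Var}_\nu(N)\le Cn$.*

*Proof.* Divide $W$ into $K$ classes, possibly empty, so that the sum of $\kappa(x,y)$ over pairs in a common class is minimal. Moving one site to another class cannot lower this sum. Hence each class $S$ satisfies $\sum_{y'\in S}\kappa(y,y')\le M/K$ for all $y\in S$. Take the largest class.

By (2.1), changing the spin at $y'$ changes the conditional law of $\sigma_y$ under $\nu$ by at most $C\kappa(y,y')$ in total variation. Choose $K=K(q,M)$ so that this symmetric matrix has row sums at most $1/2$ on $S$. Under this Dobrushin condition, $\operatorname{Var}_\nu(\varphi)$ is at most twice the sum of the expected one-site conditional variances [21]. This gives (2.2). ∎

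In the next two lemmas $S$ is as in Lemma 2.1 and $\nu=\nu_\omega^\alpha$.

**Lemma 2.2.** *For a function $\varphi$ on $Q^S$ and a move $i$ outside $S$, let $e_i=\nu^\alpha_{\omega^i}(\varphi)-\nu^\alpha_\omega(\varphi)$. Then*
$$\sum_ie_i^2+\frac1n\Big(\sum_i|e_i|\Big)^2\le C\operatorname{Var}_\nu(\varphi).$$

*Proof.* The density of $\nu^\alpha_{\omega^i}$ with respect to $\nu$ is $R_i=\rho_i/\nu(\rho_i)$, so $e_i=\operatorname{Cov}_\nu(\varphi,R_i)$. For finitely supported real $(\xi_i)$, (2.1) and (2.2) give
$$\operatorname{Var}_\nu\Big(\sum_i\xi_iR_i\Big)\le C\sum_{y\in S}\Big(\sum_i|\xi_i|\kappa(x_i,y)\Big)^2\le C\min\Big\{\sum_i\xi_i^2,\ n\max_i\xi_i^2\Big\}.$$
The last step uses (1.1) and, for the first bound, the Cauchy–Schwarz inequality. Since $(\sum_i\xi_ie_i)^2\le\operatorname{Var}_\nu(\varphi)\operatorname{Var}_\nu(\sum_i\xi_iR_i)$, the assertion follows by duality. ∎

The third lemma is a summation by parts in $N$, of the kind used in Stein's method.

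**Lemma 2.3.** *There are numbers $d(k)\ge0$, $k\in\mathbb Z$, depending only on $\nu$, with $\sum_kd(k)\le C/\sqrt n$ and the following property. If $H$ is a function on $Q^S$ with $|H|\le1$ and $|\nabla H|_2\le1$, then*
$$\big|\nu(HI_{\{N=k+1\}})-\nu(HI_{\{N=k\}})\big|\le d(k),\qquad k\in\mathbb Z.$$

*Proof.* Let $m_y$ be the conditional probability under $\nu$ that $\sigma_y=0$, given the other spins. Then $c\le m_y\le1-c$. Conditioning on these spins shows that, for any function $G$,
$$\nu\big((I_{\{\sigma_y=0\}}-m_y)G\big)=\nu\big(I_{\{\sigma_y\ne0\}}\,m_y\nabla_{(y,0)}G\big).\tag{2.3}$$
Put
$$X=\sum_{y\in S}(I_{\{\sigma_y=0\}}-m_y),\qquad B=\sum_{y\in S}I_{\{\sigma_y\ne0\}}m_y,\qquad v=\nu(B).$$
Then $\nu(X)=0$ and $v\ge cn$. One move changes $X$ and $B$ by at most $C$, so both have variance at most $Cn$ by (2.2).

Write $I_k=I_{\{N=k\}}$. Take $G=HI_{k+1}$ in (2.3) and sum over $y\in S$. On $\{\sigma_y\neq0\}$ the move $(y,0)$ raises $N$ by one, so
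$$\nu(XHI_{k+1})=\nu\big(BH(I_k-I_{k+1})\big)+\nu\Big(I_k\sum_yI_{\{\sigma_y\ne0\}}m_y\nabla_{(y,0)}H\Big).$$
The last sum is at most $\sqrt n$ in absolute value. Writing $B=v+(B-v)$, we obtain the assertion with
$$d(k)=v^{-1}\,\nu\big((|X|+|B-v|+\sqrt n\,)(I_k+I_{k+1})\big).$$
These numbers sum to at most $C\sqrt n/v\le C/\sqrt n$. ∎

**Proof of Theorem 1.2.** Let $\delta=\sqrt{D(f,f)}$. If $\delta=0$ or $\delta>1$, take $F=1$. So let $0<\delta\le1$. Replacing $f$ by $|f|$, we may assume that $f\ge0$ and $D(f,f)\le\delta^2$.

Let $f$ depend only on the spins in the finite set $W$, and take $S\subset W$ from Lemma 2.1. Define
$$\eta=\frac\delta{\sqrt n},\qquad u(\omega)=\nu^0_\omega\big(f(\cdot,\omega)\big),\qquad Z(\omega)=\nu_\omega^0(e^{\eta N}),\qquad F=\frac{u^2e^{\eta N}}{Z}.$$
Note that $0<\eta\le1$ and $\pi(u^2)\le1$.

a) *Estimates for $u$ and $Z$.* For a move $i$ outside $S$,
$$\nabla_iu(\omega)=\nu^0_{\omega^i}\big(\nabla_if(\cdot,\omega)\big)+(\nu^0_{\omega^i}-\nu^0_\omega)\big(f(\cdot,\omega)\big).$$
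The first term is bounded in absolute value by $C\nu_\omega^0(|\nabla_if|)$, and it vanishes for all but $q|W|\le Cn$ moves. The second term is controlled by Lemma 2.2 and (2.2). Using (2.2) once more for $f-u$, we get
$$\pi\big(|\nabla u|_2^2\big)+\frac1n\,\pi\big(|\nabla u|_1^2\big)+\pi\big((f-u)^2\big)\le C\delta^2.\tag{2.4}$$
Next, $\log Z(\omega)=\int_0^\eta\nu_\omega^\alpha(N)\,d\alpha$. Lemma 2.2 with $\varphi=N$ gives
$$|\nabla\log Z|_2\le C\eta\sqrt n,\qquad|\nabla\log Z|_1\le C\eta n.\tag{2.5}$$

For $|\varphi|\le1$ we have
$$|\nu^\eta_\omega(\varphi)-\nu^0_\omega(\varphi)|\le\int_0^\eta\big|\operatorname{Cov}_{\nu_\omega^\alpha}(\varphi,N)\big|\,d\alpha\le C\eta\sqrt n=C\delta .$$
Hence $\nu^0_\omega(|e^{\eta N}/Z-1|)\le C\delta$, and so $\pi(|F-u^2|)\le C\delta$. Also $\pi(|u^2-f^2|)\le C\delta$ by (2.4). This bounds the first term of (1.6).

b) *The perimeter of one level set.* Put $\Phi=\eta^{-1}\log(u^2/Z)$, with $\Phi=-\infty$ where $u=0$. For $m\in\mathbb R$,
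$$A_m:=\{F>e^{\eta m}\}=\{N\ge\theta(\omega)\},\qquad\theta(\omega)=\lfloor m-\Phi(\omega)\rfloor+1.$$
Fix $g\in\mathcal L$ and put $H_i=-c_i\nabla_ig$. Then $\sum_iH_i^2\le C$ everywhere, and
$$\int_{A_m}(-\Omega g)\,d\pi=\sum_i\pi\big(H_i\,I_{\{\sigma\in A_m,\ \sigma^i\notin A_m\}}\big).\tag{2.6}$$

We estimate (2.6) conditionally on $\omega$. Only those $\omega$ with $u(\omega)>0$ contribute. Fix one of them, write $\theta=\theta(\omega)$ and $\nu=\nu^\eta_\omega$, and put
$$p(k)=\nu(N=k),\qquad\psi_i(k)=\nu\big(H_iI_{\{N=k\}}\big).$$
Since $e^{\eta m}\le e^{\eta\theta}u^2/Z$, every function $H$ on $Q^S$ satisfies
$$e^{\eta m}\big|\nu_\omega^0(HI_{\{N=\theta+k\}})\big|\le u^2e^{-\eta k}\big|\nu(HI_{\{N=\theta+k\}})\big|.\tag{2.7}$$

A move in $S$ can leave $A_m$ only when $N=\theta$, and $\sum_{x_i\in S}|H_i|\le C\sqrt n$. After multiplication by $e^{\eta m}$, these moves contribute at most $Cu^2\sqrt n\,p(\theta)$.

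A move $i$ outside $S$ leaves $A_m$ exactly when $\theta\le N<\theta+\ell_i$, where
$$\ell_i=\big(\theta(\omega^i)-\theta(\omega)\big)^+\in\{0,1,\dots,\infty\}.$$
By (2.7), its contribution multiplied by $e^{\eta m}$ is at most $u^2\sum_{0\le k<\ell_i}e^{-\eta k}|\psi_i(\theta+k)|$.

For a move $j$ in $S$, the moves $i$ and $j$ commute, so
$$-\nabla_jH_i(\sigma)=c_i(\sigma)\big(\nabla_jg(\sigma^i)-\nabla_jg(\sigma)\big)+\nabla_jc_i(\sigma)\,\nabla_ig(\sigma^j).$$
Thus $\sum_{x_j\in S}(\nabla_jH_i)^2\le C$, and Lemma 2.3 applied to $H_i/C$ gives
$$|\psi_i(\theta+k)|\le|\psi_i(\theta)|+C\sum_{0\le l<k}d(\theta+l).$$
Let $w_i=\sum_{0\le k<\ell_i}e^{-\eta k}$ and $|w|^2=\sum_iw_i^2$. The main terms now all refer to the single layer $\{N=\theta\}$, and so
$$\sum_iw_i|\psi_i(\theta)|\le\nu\Big(I_{\{N=\theta\}}\sum_iw_i|H_i|\Big)\le C|w|\,p(\theta).$$
None of the resulting bounds depends on $g$. Therefore
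$$e^{\eta m}\operatorname{Per}(A_m)\le C\,\pi(u^2\Psi_m),\tag{2.8}$$
where $\Psi_m=0$ on $\{u=0\}$ and otherwise
$$\Psi_m=\big(\sqrt n+|w|\big)p(\theta)+\sum_i\sum_{0\le l<k<\ell_i}e^{-\eta k}d(\theta+l).$$

c) *Integration over the levels.* When $m$ runs through $m_0+\mathbb Z$, the number $\theta$ runs through $\mathbb Z$ and the $\ell_i$ do not change. We have $\sum_\theta p(\theta)=1$ and $\sum_\theta d(\theta)\le C/\sqrt n$. Expanding $w_i^2$ shows that $\sum_{0\le k<\ell_i}ke^{-\eta k}\le w_i^2$. Since also $|w|\le\sqrt n+|w|^2/\sqrt n$, we obtain
$$\int_{\mathbb R}\Psi_m\,dm\le C\Big(\sqrt n+\frac1{\sqrt n}\int_0^1|w|^2\,dm\Big).\tag{2.9}$$

Let $\Delta_i=(\Phi(\omega)-\Phi(\omega^i))^+$ and $z_i=\Delta_i\wedge\eta^{-1}$. If $\Delta_i<\infty$ and $m$ is uniform on $[0,1)$, then $\ell_i$ takes values in $\{\lfloor\Delta_i\rfloor,\lfloor\Delta_i\rfloor+1\}$ and has mean $\Delta_i$. So $\int_0^1\ell_i^2\,dm\le\Delta_i^2+\Delta_i$. Because $w_i\le\ell_i\wedge(2/\eta)$, in all cases
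$$\int_0^1w_i^2\,dm\le4(z_i^2+z_i).$$
The elementary inequality $1\wedge2\log(1/t)\le4(1-t)$ on $[0,1]$ gives
$$z_i\le\frac1\eta\Big(\frac{4|\nabla_iu|}u+|\nabla_i\log Z|\Big).$$
Hence, by (2.4), (2.5) and $\eta=\delta/\sqrt n$,
$$\pi\Big(u^2\int_0^1|w|^2dm\Big)\le C\Big(\frac{\pi(|\nabla u|_2^2)}{\eta^2}+\frac{\pi(u|\nabla u|_1)}\eta+n\Big)\le Cn.\tag{2.10}$$

By separability of $C(E)$, the supremum in (1.3) may be taken over a fixed countable set, so $m\mapsto\operatorname{Per}(A_m)$ is measurable. Combining (2.8)–(2.10),
$$\int_0^\infty\operatorname{Per}(\{F>t\})\,dt=\eta\int_{\mathbb R}e^{\eta m}\operatorname{Per}(A_m)\,dm\le C\eta\sqrt n=C\delta.\qquad∎$$

For the upper bound in (1.5) we need a gradient estimate of Bakry–Émery type.

**Lemma 2.4.** *If $\varphi\in\mathcal D$, $|\varphi|\le1$ and $0<t\le1$, then $\Gamma(P_t\varphi)\le C/t$.*

*Proof.* For $f\in\mathcal D$ write $f_i=\nabla_if$ and $T_i=\nabla_i\Omega f-\Omega f_i$. Then
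$$\Omega(f_i^2)-2f_i\nabla_i\Omega f=\sum_jc_j(\nabla_jf_i)^2-2f_iT_i,\qquad T_i=\sum_j\big[\nabla_i(c_jf_j)-c_j\nabla_jf_i\big].$$
If $x_j\ne x_i$, the $j$-th term of $T_i$ equals $(\nabla_ic_j)(f_j+\nabla_jf_i)$. If $x_j=x_i$, then $f_j(\sigma^i)=f_j-f_i$ and $\nabla_jf_i=-f_j$, so the term is bounded by $C(|f_i|+|f_j|)$. By (1.1) and the arithmetic–geometric mean inequality,
$$2\sum_i|f_iT_i|\le C|\nabla f|_2^2+M^{-1}\sum_{i,j}(\nabla_jf_i)^2 .$$
Consequently
$$\sum_i\big[\Omega(f_i^2)-2f_i\nabla_i\Omega f\big]\ge-C|\nabla f|_2^2 .$$

Differentiate $P_s\big((\nabla_iP_{t-s}f)^2\big)$ in $s$, integrate, and sum over $i$. The bounded function $a(s)=P_s(|\nabla P_{t-s}f|_2^2)$ then satisfies $a(s)\le a(t)+C\int_s^ta$. Gronwall's lemma and (1.1) give $\Gamma(P_tf)\le CP_t\Gamma(f)$ for $t\le1$. Therefore
$$1\ge P_t(\varphi^2)-(P_t\varphi)^2=2\int_0^tP_s\Gamma(P_{t-s}\varphi)\,ds\ge c\,t\,\Gamma(P_t\varphi).\qquad∎$$

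**Proof of Theorem 1.1.** The set $\{\sigma_x=0\}$ has probability in $[c,1-c]$ by (2.1). Using it and its complement as test sets, we see that $\lambda_1\le C$ and $h\le C$.

a) *Lower bound.* Let $f_0$ be local and non-constant, with median $a$, and let $f_\pm=(f_0-a)^\pm$. Then
$$D(f_+,f_+)+D(f_-,f_-)\le D(f_0,f_0),\qquad \pi(f_+^2)+\pi(f_-^2)\ge\operatorname{Var}_\pi(f_0).$$
So a multiple $f$ of one of $f_\pm$ satisfies
$$\pi(f^2)=1,\qquad\pi(f>0)\le1/2,\qquad\delta^2:=D(f,f)\le D(f_0,f_0)/\operatorname{Var}_\pi(f_0).$$
Since $0$ is a median of $f^2$, we have $\min_b\pi(|f^2-b|)=1$. With $F$ from Theorem 1.2,
$$C\delta\ge\int_0^\infty\operatorname{Per}(\{F>t\})\,dt\ge h\int_0^\infty\pi(F>t)\wedge\pi(F\le t)\,dt=h\min_b\pi(|F-b|)\ge h(1-C\delta).$$
As $h\le C$, this gives $h\le C\delta$. Taking the infimum over $f_0$ proves $h^2\le C\lambda_1$.

b) *Upper bound.* For measurable $A$ and $\varphi\in\mathcal D$ with $0\le\varphi\le1$, Lemma 2.4 gives
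$$\int_A(\varphi-P_1\varphi)\,d\pi=\int_0^1\!\!\int_A(-\Omega P_t\varphi)\,d\pi\,dt\le C\operatorname{Per}(A)\int_0^1\frac{dt}{\sqrt t}.$$
Let $\varphi\to I_A$ in $L^2(\pi)$. By the spectral theorem,
$$(1-e^{-\lambda_1})\,\pi(A)\pi(A^c)\le C\operatorname{Per}(A).$$
Since $\lambda_1\le C$, it follows that $\lambda_1\le Ch$. ∎

Corollary 1.3 follows at once from (1.3)–(1.5).

## 3. Criteria for the Existence of Spectral Gap in a Pure Phase. Proof of Theorem 1.4

In this section the assumptions of Theorem 1.4 are in force. The next lemma turns a bound on the mean of $\Gamma$ into a uniform one.

**Lemma 3.1.** *Let $s>0$ with $s^2\lambda_1<1$. There are local functions $F_k$ with $D(F_k,F_k)\le1$, and functions $g_k\in\mathcal L$, such that both sequences converge in law under $\pi$ to $N(0,s^2)$.*

*Proof.* Choose a local $f$ with $\pi(f)=0$, $\pi(f^2)=s^2$ and $D(f,f)=1-3\varepsilon$, where $\varepsilon>0$. Put $\gamma=\Gamma(f)$, which lies in $\mathcal D$ by (1.1). Take $k$ translates $(f^{(l)},\gamma^{(l)})$ of the pair $(f,\gamma)$ such that the $f^{(l)}$ depend on disjoint sets of sites. Define
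$$F_k=\frac1{\sqrt k}\sum_{l=1}^kf^{(l)},\qquad Y_k=\Gamma(F_k)=\frac1k\sum_{l=1}^k\gamma^{(l)}.$$
Then $D(F_k,F_k)=1-3\varepsilon$.

A measure with trivial tail is mixing. Choosing the translations one after another, each far from the previous ones, we can make the joint law of the $k$ pairs as close as we like to the product law. By the central limit theorem and the law of large numbers, we may thus assume that $F_k$ converges in law to $N(0,s^2)$ and that $Y_k\to1-3\varepsilon$ in probability.

Since the translations are distinct, $|\nabla_iY_k|\le|||\gamma|||/k$ for every $i$. Also $|\nabla Y_k|_1\le|||\gamma|||$. Hence $\Gamma(Y_k)\le M|||\gamma|||^2/k$.

Let $\chi$ equal $1$ on $(-\infty,1-2\varepsilon]$, equal $0$ on $[1-\varepsilon,\infty)$, and be linear in between. Let $\bar F_k$ be $F_k$ truncated at $\pm k^{1/4}$, and put $g_k=\bar F_k\,\chi(Y_k)\in\mathcal D$. From
$$\nabla_ig_k=\chi(Y_k)\nabla_i\bar F_k+\bar F_k(\sigma^i)\,\nabla_i\chi(Y_k)$$
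we obtain, at every point,
$$\sqrt{\Gamma(g_k)}\le\sqrt{1-\varepsilon}+\varepsilon^{-1}\sqrt M\,|||\gamma|||\,k^{-1/4}.$$
So $g_k\in\mathcal L$ for large $k$. Finally, $\pi(g_k\ne F_k)\to0$. ∎

**Proof of Theorem 1.4.** For $g\in\mathcal L$ we have $\lambda_1\operatorname{Var}_\pi(g)\le1$. The opposite inequality in (1.7) follows from Lemma 3.1, because variance is lower semicontinuous under convergence in law.

a) Suppose that $\lambda_1>0$. Then (2) follows from Theorem 1.1, and (3) from (1.7) and Chebyshev's inequality.

For (4) we argue as in [1] and [7; Theorem 3.3]. For $g\in\mathcal L$, the symmetry of $J$ and the mean value theorem give
$$D(e^{\varepsilon g/2},e^{\varepsilon g/2})\le\tfrac12\varepsilon^2\pi(e^{\varepsilon g}).$$
With $\varepsilon=\sqrt{\lambda_1}$, this yields $\pi(e^{\varepsilon g})\le2\pi(e^{\varepsilon g/2})^2$. Given $\varphi\in\mathcal L^\uparrow$, choose $R$ with $\pi(\varphi>R)\le1/8$. If $g\le\varphi$, then
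$$\pi(e^{\varepsilon g/2})\le e^{\varepsilon R/2}+\big(\pi(e^{\varepsilon g})/8\big)^{1/2}.$$
The last two inequalities give $\pi(e^{\varepsilon g})\le8e^{\varepsilon R}$. Monotone convergence proves (4), and (5) follows.

b) Suppose that $\lambda_1=0$, so that Lemma 3.1 holds for every $s$. Letting $s\to\infty$ shows that (3) fails.

For $l\ge1$, let $b_l$ be the point that a standard normal variable exceeds with probability $2^{-l-1}$. Taking first $s$ and then $k$ large, we find $\varphi_l=(g_k-sb_l)^+\in\mathcal L$ with
$$\pi(\varphi_l>0)\le2^{-l},\qquad\pi(\varphi_l)\ge2^l.$$
The partial sums of $\varphi=\sum_l2^{-l}\varphi_l$ belong to the convex set $\mathcal L$. The sum is a.e. finite by the Borel–Cantelli lemma, and $\pi(\varphi)=\infty$. So (4) and (5) fail.

Finally, let $\mathcal N$ be the standard normal distribution function. Its square root is Lipschitz. Let $f$ be the multiple of $\sqrt{\mathcal N(F_k/s)}$ with $\pi(f^2)=1$. For large $k$, we have $D(f,f)\le C/s^2$, and the law of $f^2$ is close to the uniform law on $[0,2]$. If $s$ is also large, the same holds for the law of the function $F$ in Theorem 1.2. Hence $1/4\le\pi(F>t)\le1/2$ for all $t\in[1.1,1.4]$. By (1.6), one of these sets has perimeter at most $C/s$. So (2) fails. ∎

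## 4. Existence of Spectral Gap for Spin Systems: Examples

We first check that no choice of a single weight $r$ can give a dimension-free bound.

**Example 4.1.** *Under (1.1), every admissible $r$ satisfies $k_r\le C|V|^{-1/2}$. In particular $k_r=0$ when $V$ is infinite.*

*Proof.* Let $A_x=\{\sigma_x=0\}$, so that $c\le\pi(A_x)\le1-c$. For finite $W\subset V$, the Cauchy–Schwarz inequality gives
$$\sum_{x\in W}\int_{A_x\times A_x^c}r^{-1/2}dJ\le\int\sum_{x_i\in W,\ \sigma^i\ne\sigma}\frac{c_i(\sigma)}{\sqrt{r(\sigma,\sigma^i)}}\,d\pi\le\sqrt{qM|W|}.$$
The left side is at least $c\,k_r|W|$. ∎

For $n$ independent fair spins, the earlier lower bounds are thus of order $1/n$ in [7] and [15], and of order $1/\log n$ in the form of [19] quoted above. The bound $ch^2$ is of order one. More generally, (1.5) shows that $ch^2$ is never smaller than a constant times $\lambda_1^2$.

The last example shows that the isoperimetric constant locates a phase transition exactly.

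**Example 4.2.** *Consider the heat-bath dynamics of a ferromagnetic Ising model on $\mathbb Z^d$, with spins $\pm1$, summable translation invariant couplings and zero field. Let $\pi$ be the free state and $\chi=\sum_x\pi(\sigma_0\sigma_x)$. Then $h>0$ if and only if $\chi<\infty$.*

*Proof.* Let $\chi<\infty$. By Griffiths' inequality, the susceptibilities in finite volumes with free boundary condition are at most $\chi$. By [4], such a bound implies a logarithmic Sobolev inequality, hence a Poincaré inequality, uniformly in the volume. It passes to the limit for local functions, so $\lambda_1>0$.

Let $\chi=\infty$, and take $f=\sum_{x\in\Lambda}\sigma_x$ for cubes $\Lambda\uparrow\mathbb Z^d$. Then $D(f,f)\le C|\Lambda|$ while $\operatorname{Var}_\pi(f)/|\Lambda|\to\infty$, so $\lambda_1=0$. Theorem 1.1 now gives the assertion. ∎

For nearest-neighbour couplings in dimension $d\ge2$, $\chi$ is finite exactly when $\beta<\beta_c$ [2]. At $\beta_c$ the Gibbs measure is unique (see [3]), so Theorem 1.4 applies. The critical Ising model therefore has events of probability between $1/4$ and $1/2$ with arbitrarily small perimeter. It also has a function in $\mathcal L^\uparrow$ that is not integrable. Neither is possible at any $\beta<\beta_c$.
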